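\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\id}{id}
\newcommand{\MH}[1]{\mathrm{Mix}^{#1}_{\mathrm{Hom}}}
\newcommand{\ME}[1]{\mathrm{Mix}^{#1}_{\mathrm{Ext}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\IMP}{\mathrm{IMP}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\AMO}{\mathrm{AMO}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\Off}{\mathrm{Off}}

\begin{document}

\title{The complexity of mixing homomorphisms with bounded moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

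\begin{abstract}
The $H$-mixing problem asks whether any two $H$-colourings of a given graph can be transformed into each other by local moves. Brightwell and Winkler found the graphs $H$ for which the answer is always yes, and Siggers did the same for extensions of a precolouring. The complexity for other targets has been known only in special cases. We give classifications of both problems when a move may recolour $d$ vertices, where $d$ is any sufficiently large constant.

Without precolourings, the problem for a connected graph $H$ is trivial if $H$ is dismantlable (in the bipartite sense when $H$ is bipartite), and is coNP-hard otherwise. With precolourings, we prove a trichotomy for every finite relational structure $H$. The problem is in P if $H$ has Hobby--McKenzie polymorphisms, coNP-complete if it has Taylor polymorphisms but not Hobby--McKenzie polymorphisms, and PSPACE-complete otherwise. All the upper bounds hold for every $d\ge1$.
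\end{abstract}

\maketitle

\section{Introduction}

Graphs and relational structures are finite throughout. We view a graph as a structure with one symmetric relation $\sim$. Loops are allowed, and a graph with all its loops is \emph{reflexive}. We write $\Hom(G,H)$ for the set of homomorphisms from $G$ to $H$, and $\Hom(G,H;p)$ for the set of those that extend a \emph{precolouring} $p$, that is, a partial map from $G$ to $H$.

\begin{definition}
A \emph{$d$-move} in a set $S\subseteq A^V$ replaces one element of $S$ by another that differs from it in at most $d$ coordinates. The set $S$ is \emph{$d$-connected} if any two of its elements are joined by a sequence of $d$-moves. In particular, the empty set is $d$-connected.

The problem $\MH d(H)$ asks, given $G$, whether $\Hom(G,H)$ is $d$-connected. The problem $\ME d(H)$ asks, given $(G,p)$, whether $\Hom(G,H;p)$ is $d$-connected.
\end{definition}

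For $d=1$ and loopless graphs $G$, these are the usual mixing problems. The graphs of $d$-moves are the graphs $C_d(G,H)$ of Brice\~no, Bulatov, Dalmau and Larose \cite{BBDL}. They are connected exactly when the block dynamics that resamples $d$ vertices at a time is irreducible. When $H$ is a connected bipartite graph we follow the convention of \cite{Sig} for $\MH d(H)$: the instance is bipartite, both graphs have a black and a white side, and only homomorphisms that respect the sides are considered.

Brightwell and Winkler \cite{BW} characterised the graphs for which mixing is trivial as the dismantlable ones. Siggers \cite{Sig} showed that, with precolourings, their place is taken by the graphs with a near-unanimity (NU) polymorphism. It is natural to ask how hard the problems are for all other targets.

Kim, Lee and Siggers \cite{KLS} expect $\MH1(H)$ always to be in P, coNP-complete or PSPACE-complete. It is known to be coNP-complete for $K_3$ \cite{CHJ} and for odd cycles \cite{BM}, and coNP-hard for larger cliques \cite{Bou}. Hardness is also known for triangle-free reflexive graphs that contain a cycle \cite{KLS}, and for some bipartite graphs derived from them \cite{MSS}. For two-element structures, a trichotomy for $\ME1(H)$ was conjectured by Gopalan, Kolaitis, Maneva and Papadimitriou \cite{GKMP} and proved by Schwerdtfeger \cite{Sch}. On larger domains, Kimura \cite{Kim} has begun an algebraic study of the related reachability problem. We know of no classification of mixing, for any value of $d$, that covers all graphs or all finite domains.

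Our first result turns the theorem of Brightwell and Winkler into a complexity dichotomy. Item (1) is theirs.

\begin{theorem}\label{thm:hom}
Let $H$ be a connected graph with at least one edge.
\begin{enumerate}
\item If $H$ dismantles to a loop, or is bipartite and dismantles to an edge, then for every $d\ge1$ all instances of $\MH d(H)$ are YES-instances.
\item Otherwise there is a $d_0$ such that $\MH d(H)$ is coNP-hard for every $d\ge d_0$, even on bipartite instances.
\end{enumerate}
\end{theorem}

The second result needs some algebra. A \emph{polymorphism} of $H$ is a homomorphism $t:H^r\to H$, and it is \emph{idempotent} if $t(x,\dots,x)=x$ for all $x$. A \emph{height-one identity} has the form
\begin{equation}\label{eq:h1}
s(x_{\sigma(1)},\dots,x_{\sigma(k)})=t(x_{\tau(1)},\dots,x_{\tau(r)}).
\end{equation}
A \emph{conjunction} is an operation $\bigwedge_{i\in I}x_i$ on $\{0,1\}$ with $I\neq\emptyset$. The structure $H$ is
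\begin{itemize}
\item \emph{Taylor} if its idempotent polymorphisms satisfy a finite system of height-one identities that projections on $\{0,1\}$ cannot satisfy;
\item \emph{Hobby--McKenzie} if they satisfy such a system that conjunctions cannot satisfy.
\end{itemize}
Structures with an NU or a Maltsev polymorphism are Hobby--McKenzie, and Hobby--McKenzie structures are Taylor.

\begin{theorem}\label{thm:ext}
For every finite relational structure $H$ there is a $d_0$ such that the following hold.
\begin{enumerate}
\item If $H$ is Hobby--McKenzie, then $\ME d(H)$ is in P for every $d\ge1$.
\item If $H$ is Taylor but not Hobby--McKenzie, then $\ME d(H)$ is in coNP for every $d\ge1$, and is coNP-complete for every $d\ge d_0$.
\item If $H$ is not Taylor, then $\ME d(H)$ is PSPACE-complete for every $d\ge d_0$.
\end{enumerate}
\end{theorem}

The hardness statements need $d\ge d_0$, where $d_0$ depends on $H$. We do not know whether Theorem \ref{thm:hom}(2) holds for $d=1$. For $d=1$, polymorphisms do not determine the complexity of $\ME d(H)$ even on two elements \cite{Sch}. They do, however, determine the worst case, and we find it exactly.

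\begin{corollary}\label{cor:single}
In cases (2) and (3) of Theorem \ref{thm:ext}, one can add finitely many relations to $H$, without changing its idempotent polymorphisms, so that $\ME1(H)$ becomes coNP-complete and PSPACE-complete respectively.
\end{corollary}

The main difficulty in Theorem \ref{thm:hom} is that no vertex can be pinned. A reduction must therefore connect \emph{all} homomorphisms to an arbitrary target, including those that have nothing to do with the intended encoding. Section \ref{sect:crit} provides two tools for this. The first lets us enforce Horn clauses in any non-dismantlable graph. The second bounds how many mutually exclusive options can be non-trivial at once, whatever the homomorphism. Section \ref{sect:red} gives a reduction that needs nothing more. We prove Theorem \ref{thm:hom} in Section \ref{sect:hom}, and Theorem \ref{thm:ext} in Section \ref{sect:ext}.

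\section{Background results and definitions}\label{sect:bg}

\subsection{Dismantling and homotopy}

In a graph, write $x\preceq y$ if $N(x)\subseteq N(y)$, and $x\equiv y$ if $N(x)=N(y)$. If $x\preceq y$ and $x\ne y$, then $x$ can be \emph{folded} onto $y$ and deleted. A graph \emph{dismantles} to any subgraph obtained by a sequence of folds, and is \emph{stiff} if it has no fold. A \emph{retraction} is a self-map $e$ with $e\circ e=e$. If $q$ is any self-map of a set of size at most $a$, then $q^{a!}$ is a retraction.

Let $Y$ and $X$ be connected reflexive graphs. Homomorphisms $\phi,\psi:Y\to X$ are \emph{adjacent} if $\phi(x)\sim\psi(y)$ whenever $x\sim y$. They are \emph{homotopic}, written $\phi\simeq\psi$, if they are joined by a walk of adjacent homomorphisms. A map homotopic to a constant is \emph{null}. We use the following immediate observations without comment.
\begin{itemize}
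\item Any two constant maps are homotopic, and a map whose image is a clique is null.
\item Homotopy is preserved by composition on either side, and by applying a polymorphism of $X$.
\item An endomorphism $q$ of $X$ is adjacent to $\id$ if and only if $x\preceq q(x)$ for all $x$.
\end{itemize}

\subsection{Gadgets}

Let $A$ be the universe of $H$, and let $B\subseteq A^k$. An $r$-ary relation $R$ on $B$ is also an $rk$-ary relation on $A$. It is \emph{proper} if, when its tuples are written as the rows of a matrix over $A$, the $rk$ columns are distinct and non-constant.

An \emph{instance} $\Phi$ over a set $\mathcal R$ of relations on $B$ consists of variables and constraints. Each constraint applies a member of $\mathcal R$ to distinct variables, and each variable occurs in some constraint. The \emph{degree} of $\Phi$ is the largest number of constraints containing one variable. Its set of solutions is $\Sol(\Phi)$.

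\begin{lemma}\label{lem:gadget}
Let $\mathcal R$ be a finite set of proper relations on $B$, closed under the polymorphisms of $H$, and let $\Delta\ge1$. There are a $d_0$ and a polynomial time construction taking each instance $\Phi$ of degree at most $\Delta$ to a structure $G$ such that
\begin{enumerate}
\item if $\Sol(\Phi)$ is $1$-connected, then $\Hom(G,H)$ is $d_0$-connected;
\item for every $d$, if $\Hom(G,H)$ is $d$-connected, then so is $\Sol(\Phi)$.
\end{enumerate}
If $H$ is a reflexive graph, then so is $G$. If the relations are only closed under idempotent polymorphisms, then (1) and (2) hold with a pair $(G,p)$ in place of $G$.
\end{lemma}

\begin{proof}
For $R\in\mathcal R$, take the power $H^R$ and mark the $rk$ elements that are columns of $R$. Homomorphisms $H^R\to H$ are polymorphisms, and they include the projections. Their restrictions to the marked elements are therefore exactly the tuples of $R$. In the idempotent case we get the same conclusion by precolouring each constant tuple $(a,\dots,a)$ with $a$.

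Take $k$ elements for each variable of $\Phi$. For each constraint, glue on a copy of its gadget along the marked elements. This gives $G$. Restriction maps $\Hom(G,H)$ onto $\Sol(\Phi)$, and takes $d$-moves to $d$-moves, which proves (2).

Let $d_0$ be $\Delta$ times the size of the largest gadget. A change to one variable lifts to a $d_0$-move, by recolouring the gadgets that contain it. Two homomorphisms with the same restriction are joined by recolouring one gadget at a time. This proves (1).
\end{proof}

\subsection{Results from universal algebra}

Let $\mathbf A$ be the algebra of idempotent polymorphisms of $H$. By \cite[Theorems 9.6 and 9.8]{HM}, $H$ is Taylor if and only if the variety of $\mathbf A$ omits type $\mathbf 1$, and is Hobby--McKenzie if and only if it omits types $\mathbf 1$ and $\mathbf 5$. We need three standard facts.

\begin{fact}[{\cite[Proposition 3.1]{Val}, \cite{Sze}}]\label{fact:div}
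If $H$ is not Hobby--McKenzie, then some subalgebra $B$ of $\mathbf A$ has a homomorphism $\pi$ onto an algebra on $\{0,1\}$ whose operations are all conjunctions. If $H$ is not Taylor, these operations can be taken to be projections.
\end{fact}

\begin{fact}[\cite{Bul,Zhuk}]\label{fact:csp}
If $H$ is Taylor, then one can decide in polynomial time whether $\Hom(G,H;p)$ is non-empty, and find an element if it is.
\end{fact}

Let $S$ be a subalgebra of $\mathbf A^V$, with $V$ finite. A \emph{polynomial} of $S$ is obtained from an operation of $\mathbf A$ by fixing some arguments to elements of $S$. A polynomial $q$ acts coordinatewise, through operations $q_v$ on $A$. A ternary operation $\mu$ is \emph{Maltsev} on a set $U$ if $\mu(x,y,y)=x=\mu(y,y,x)$ for all $x,y\in U$.

\begin{fact}[{\cite[Theorem 2.8 and Lemmas 4.15, 4.17, 4.20]{HM}}]\label{fact:tct}
Let $H$ be Taylor, and let $\alpha$ be a maximal proper congruence of $S$. There is a polynomial retraction $e$ whose image $U$ is not contained in one $\alpha$-class, and for which one of the following holds:
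\begin{enumerate}[label=(\alph*)]
\item $|U|=2$;
\item some polynomial $\mu$ preserves $U$ and is Maltsev on it;
\item some $\alpha$-class meets $U$ in exactly one element.
\end{enumerate}
If $H$ is Hobby--McKenzie, then (a) or (b) holds.
\end{fact}

Here $U$ is a minimal set for the quotient $(\alpha,1_S)$, so it is its own trace. The three cases come from types $\mathbf3$ or $\mathbf4$, type $\mathbf2$, and type $\mathbf5$. Replacing $e$ by $e^{|A|!}$, we may assume that each $e_v$ is a retraction of $A$.

\section{Polymorphisms of connected reflexive graphs}\label{sect:crit}

\subsection{Critical retracts and decisive sets}

Let $X$ be a connected reflexive graph. By a \emph{clone on $X$} we mean a set $\cC$ of polymorphisms that contains the projections and the constants and is closed under composition. In this subsection, homotopies may use only members of the given clone. The pair $(X,\cC)$ is \emph{critical} if $\id$ is not null, but every other retraction in $\cC$ is null.

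If $e\in\cC$ is a retraction with image $Y$, then $Y$ is connected and $\cC_Y=\{e\circ t|_Y: t\in\cC\}$ is a clone on $Y$.

\begin{lemma}\label{lem:crit}
If $\id$ is not null in $(X,\cC)$, then $(Y,\cC_Y)$ is critical for some retraction $e\in\cC$.
\end{lemma}

\begin{proof}
Among the retractions that are not null, choose $e$ with the smallest image. A homotopy from $\id_Y$ to a constant, composed with $e$, would show that $e$ is null. So $\id_Y$ is not null. If $r\ne\id_Y$ is a retraction in $\cC_Y$, then $r\circ e$ is a retraction in $\cC$ with a smaller image, so it is null. Applying $q\mapsto e\circ q|_Y$ to the homotopy shows that $r$ is null.
\end{proof}

Fix a critical pair $(Y,\cC)$ and a vertex $b$ of $Y$.

\begin{lemma}\label{lem:rigid}
A unary $q\in\cC$ is homotopic to $\id$ if and only if $q(x)\equiv x$ for all $x$.
\end{lemma}

\begin{proof}
The condition makes $q$ adjacent to $\id$, so it is sufficient.

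Suppose that $q$ is adjacent to $\id$. Then $q^{j+1}$ is adjacent to $q^j$ for every $j$, so no power of $q$ is null. Some power of $q$ is a retraction, and this power must be $\id$. Thus $q$ is an automorphism. It preserves degrees, so $x\preceq q(x)$ gives $x\equiv q(x)$.

Now any map adjacent to such a $q$ is itself adjacent to $\id$. The lemma follows by induction along a walk.
\end{proof}

For $t\in\cC$ and a set $I$ of its coordinates, let $t_I(x)$ be the value of $t$ with $x$ in the coordinates of $I$ and $b$ in all others. Call $I$ \emph{decisive} for $t$ if $t_I\simeq\id$. Replacing the copies of $b$ by other constants does not change the homotopy class. So, by Lemma \ref{lem:rigid},
\begin{equation}\label{eq:dec}
I\text{ is decisive}\iff t(\bar y)\equiv x\text{ whenever }y_i=x\text{ for all }i\in I.
\end{equation}
Hence supersets of decisive sets are decisive. The empty set is not decisive, because $\id$ is not null.

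\begin{proposition}\label{prop:filter}
If $I$ and $J$ are decisive for $t$, then so is $I\cap J$.
\end{proposition}

\begin{proof}
Define $s(x,y,z)$ by substituting in $t$ the value $x$ on $I\cap J$, $y$ on $I\setminus J$, $z$ on $J\setminus I$, and $b$ elsewhere. By \eqref{eq:dec},
\[
s(x,x,z)\equiv x\equiv s(x,z,x).
\]
We must show that $q(x)=s(x,b,b)$ is homotopic to $\id$.

First, $s$ has the following property:
\begin{equation}\label{eq:abs}
x\preceq x_1,\ x\preceq x_2\quad\Longrightarrow\quad x\preceq s(x_1,x_2,z)\ \text{ and }\ x\preceq s(x_1,z,x_2).
\end{equation}
Indeed, if $w\sim x$ then $s(x_1,x_2,z)\sim s(w,w,z)\equiv w$, and so $s(x_1,x_2,z)\sim w$. The other half is symmetric. Put $s_1=s$ and $s_{k+1}(x,y,z)=s(s_k(x,y,z),y,z)$. By induction, each $s_k$ satisfies \eqref{eq:abs}, and $s_k(x,b,b)=q^k(x)$.

Suppose that $q$ is not a permutation. Choose $k$ so that $q^k$ is a retraction; it is then null. List the vertices of $Y$ as $c_1,\dots,c_n$, and define
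\[
u_0(x)=b,\qquad u_j(x)=s_k\bigl(x,u_{j-1}(x),c_j\bigr).
\]
If $u_{j-1}$ is null, then $u_j\simeq q^k$. So all the $u_j$ are null. On the other hand, \eqref{eq:abs} gives by induction that $x\preceq u_j(x)$ for all $x\in\{c_1,\dots,c_j\}$. Thus $u_n$ is adjacent to $\id$, a contradiction.

So $q$ is an automorphism, and its inverse, being a power of $q$, is in $\cC$. The first coordinate is decisive for $q^{-1}\circ s$, so $q^{-1}(s(x,x,b))\equiv x$ by \eqref{eq:dec}. Applying $q$ gives $q(x)\equiv s(x,x,b)\equiv x$, as required.
\end{proof}

The next statement is essentially due to Mar\'oti and Z\'adori \cite{MZ}; see also \cite{GMZ}. We derive it in the form we need.

\begin{corollary}\label{cor:null}
Let $\cC$ be a clone on a connected reflexive graph $X$. If idempotent members of $\cC$ satisfy a system of height-one identities that conjunctions cannot satisfy, then $\id$ is null.
\end{corollary}

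\begin{proof}
Suppose not, and take a critical retract $Y=e(X)$. The operations $e\circ t|_Y$ are idempotent and satisfy the same identities. By Proposition \ref{prop:filter}, each of them has a least decisive set $I_t$, which is non-empty.

In an identity \eqref{eq:h1} of the system, substitute $x$ for the variables with indices in a set $K$, and $b$ for the rest. This shows that $\sigma(I_s)\subseteq K$ if and only if $\tau(I_t)\subseteq K$. Hence $\sigma(I_s)=\tau(I_t)$. The conjunctions $\bigwedge_{i\in I_t}x_i$ therefore satisfy the system, a contradiction.
\end{proof}

\subsection{Null axes}

Homotopies are now unrestricted again. Given $b\in V(Y)$, the \emph{$i^{th}$ axis} of a homomorphism $t:Y^m\to X$ is the map $x\mapsto t(b,\dots,b,x,b,\dots,b)$, with $x$ in position $i$. The next proof adapts the standard bound on the total influence of a monotone Boolean function (see \cite{OD}).

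\begin{lemma}\label{lem:axis}
For any connected reflexive graphs $Y$ and $X$ there is an $m\ge2$ such that every homomorphism $t:Y^m\to X$ has a null axis.
\end{lemma}

\begin{proof}
Call the cliques of $Y$ with one or two vertices \emph{cells}, and let $\kappa$ be their number. Take $m>8\kappa^3|V(X)|^2$. For a tuple $\bar K=(K_1,\dots,K_m)$ of cells, the set $T(\bar K)=t(K_1\times\dots\times K_m)$ is a clique of $X$.

Consider a triple $(K,K',a)$, where $K\subsetneq K'$ are cells and $a\in V(X)$. There are at most $2\kappa|V(X)|$ such triples. Say that $i$ is \emph{pivotal} for the triple at $\bar K$ if $a$ belongs to $T(\bar K)$ when $K_i$ is replaced by $K'$, but not when $K_i$ is replaced by $K$.

Choose the $K_j$ independently and uniformly at random. Let $F$ be the indicator of the event $a\in T(\bar K)$. Let $\xi_i$ be $1$ if $K_i=K'$, be $-1$ if $K_i=K$, and be $0$ otherwise. Since $T$ is monotone under inclusion, the probability that $i$ is pivotal is $\kappa\,\mathbb E[F\xi_i]$. The $\xi_i$ are independent, with mean $0$ and variance $2/\kappa$. So the expected number of pivotal coordinates for this triple is
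\[
\kappa\,\mathbb E\Bigl[F\sum_i\xi_i\Bigr]\le\kappa\sqrt{2m/\kappa}=\sqrt{2\kappa m}.
\]
Summed over all triples, this is less than $m$. Hence there are $\bar K$ and $i$ such that $i$ is pivotal for no triple at $\bar K$.

As $Y$ is connected, $T(\bar K)$ remains the same clique whichever cell is put in position $i$. Choose $y_j\in K_j$ for $j\ne i$. The map $x\mapsto t(y_1,\dots,x,\dots,y_m)$ has its image in this clique, so it is null. It is homotopic to the $i^{th}$ axis.
\end{proof}

\section{A reduction from $3$-colouring}\label{sect:red}

We use three Boolean relations:
\[
\IMP=\{(u,v):u\le v\},\qquad \AND=\{(u,u',v):u\wedge u'\le v\},
\]
and the set $\AMO$ of tuples in $\{0,1\}^m$ with at most one entry $1$, where $m\ge2$.

\begin{definition}\label{def:switch}
A \emph{switch} consists of a finite set $B$, disjoint subsets $\Off$ and $\On$ of $B$, elements $\mathbf0\in\Off$ and $\mathbf1\in\On$, and a relation $\widetilde R$ on $B$ for each $R\in\{\IMP,\AND,\AMO\}$. These must satisfy the following.
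\begin{enumerate}[label=(S\arabic*)]
\item $\widetilde R$ contains the tuples of $R$, read with $\mathbf0$ and $\mathbf1$ for $0$ and $1$.
\item Let $I$ be a set of coordinates such that setting the entries in $I$ to $0$ maps $R$ into itself. Then $\widetilde R$ is closed under replacing the entries in $I$ by arbitrary elements of $\Off$.
\item If all but the last entry of a tuple in $\widetilde\IMP$ or $\widetilde\AND$ are in $\On$, then so is the last.
\item Every tuple in $\widetilde\AMO$ has an entry in $\Off$.
\end{enumerate}
\end{definition}

There may be many elements that are in neither $\On$ nor $\Off$. They need not obey the implications, and as many as $m-1$ of them may occur in a tuple of $\widetilde\AMO$. The reduction below tolerates this. Self-supporting sets are familiar from the connectivity problem for Horn formulas \cite{MTY,Sch}. The use of short lists of partial solutions is in the spirit of \cite{BK}.

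\begin{proposition}\label{prop:red}
For every switch there is a $\Delta$ with the following property. For each fixed $d$, a graph $K$ can be transformed in polynomial time into an instance $\Phi$ of degree at most $\Delta$, over the relations of the switch, such that
\begin{enumerate}
\item if $K$ is $3$-colourable, then $\Sol(\Phi)$ is not $d$-connected;
\item if $K$ is not $3$-colourable, then $\Sol(\Phi)$ is $1$-connected.
\end{enumerate}
\end{proposition}

\begin{proof}
An \emph{option} is a proper $3$-colouring $\sigma$ of an induced subgraph $K[Z]$ with $|Z|\le2m$. We call $Z$ its domain, and allow it to be empty. Introduce a Boolean variable $x_\sigma$ for each option, and the monotone formula
\[
F_\sigma=\bigwedge_{Z'\subseteq Z}x_{\sigma|_{Z'}}\ \wedge\ \bigwedge_{\substack{Z''\supseteq Z\\ |Z''|\le2m}}\ \bigvee_{\sigma''}x_{\sigma''},
\]
where $\sigma''$ ranges over the options with domain $Z''$ that extend $\sigma$. Note that $x_\sigma$ is one of the conjuncts.

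Realise these formulas by an acyclic circuit of polynomial size. Its gates are conjunction gates with two inputs and disjunction gates with at most two inputs. A disjunction gate with no input is false, and one with a single input is a \emph{copy gate}. Using trees of copy gates, arrange that the inputs of each gate are distinct, and that each gate and each $x_\sigma$ feeds at most two gates.

Now feed the output of $F_\sigma$ back to $x_\sigma$ through a path of $d$ copy gates, and regard $x_\sigma$ as a further copy gate. Every directed cycle in the resulting network passes through some $x_\sigma$, and has more than $d$ gates.

The variables of $\Phi$ are the gates. Its constraints are
\begin{itemize}
\item $\widetilde\AND(u,u',v)$ for each conjunction gate $v$ with inputs $u,u'$;
\item $\widetilde\IMP(u,v)$ for each disjunction gate $v$ and each input $u$ of $v$;
\item $\widetilde\AMO(x_{\sigma_1},\dots,x_{\sigma_m})$ for each set of $m$ options with the same domain.
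\end{itemize}
The degree is at most $\Delta=4+\binom{3^{2m}}{m}$, which does not depend on $d$. A set $W$ of gates \emph{supports} a conjunction gate if it contains both inputs, and supports a disjunction gate if it contains some input. By (S1), the constant assignment $\mathbf0$ is a solution.

\smallskip
(1) Let $c$ be a proper $3$-colouring of $K$. Make $x_\sigma$ true exactly when $\sigma$ is a restriction of $c$, and evaluate the circuit. Then $F_\sigma=x_\sigma$ for every $\sigma$. So the set $W$ of true gates is non-empty, and is precisely the set of gates that it supports. By (S1), assigning $\mathbf1$ to $W$ and $\mathbf0$ to the other gates gives a solution.

Suppose that a solution has values in $\On$ throughout $W$, and that a $d$-move takes a non-empty subset $W'$ of $W$ out of $\On$. As $|W'|\le d$, the set $W'$ contains no directed cycle. So some $v\in W'$ has no input in $W'$. After the move, all the inputs of $v$ that lie in $W$ still have values in $\On$. Since $W$ supports $v$, this contradicts (S3). Thus no sequence of $d$-moves reaches the constant solution $\mathbf0$.

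\smallskip
(2) Take any solution, and let $W$ be the set of gates whose values are not in $\Off$. If $W$ does not support some $v\in W$, then we may change the value of $v$ to $\mathbf0$. To check a constraint in which $v$ is an input, or an $\widetilde\AMO$ constraint, apply (S2) to the coordinate of $v$. A constraint in which $v$ is the output has an input with value in $\Off$, and we apply (S2) to this input together with $v$. Repeat until $W$ supports all its members.

We claim that $W$ is now empty. Suppose not, and call $\sigma$ \emph{alive} if $x_\sigma\in W$. Following inputs backwards within $W$, we find that some option is alive. Evaluate the circuit with exactly the alive options true. By induction through the circuit, every gate of $W$ is true. Hence $F_\sigma$ is true for every alive $\sigma$.

It follows that the empty option is alive. It also follows that, for $Z\subseteq Z''$ with $|Z''|\le 2m$, restriction maps the alive options on $Z''$ onto the alive options on $Z$. Let $a(Z)$ be the number of alive options on $Z$. By (S4), $1\le a(Z)\le m-1$.

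Start with $Z=\emptyset$. While there are vertices $u,v$, possibly equal, with $a(Z\cup\{u,v\})>a(Z)$, add them to $Z$. This stops after at most $m-2$ steps, with $|Z|\le2m-4$. Fix an alive option $\sigma$ on the final set $Z$. For each vertex $u$, it has a unique alive extension to $Z\cup\{u\}$. Let $c(u)$ be the colour that this extension gives to $u$. For an edge $uv$, an alive extension of $\sigma$ to $Z\cup\{u,v\}$ is a proper colouring, and it must give $u$ and $v$ the colours $c(u)$ and $c(v)$. So $c$ is a proper $3$-colouring of $K$, a contradiction.

All values are therefore in $\Off$. By (S2), applied to all coordinates, we can change them to $\mathbf0$ one at a time.
\end{proof}

\section{Mixing without precolourings}\label{sect:hom}

\begin{proposition}\label{prop:switch}
Let $X$ be a connected reflexive graph whose identity is not null. Then there is a switch, on a subset of a power of $V(X)$, whose relations are proper and closed under all polymorphisms of $X$.
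\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:crit} to the clone of all polymorphisms of $X$. We get a retraction $e$ onto a graph $Y$ that is critical with the clone of all its polymorphisms. Fix $b\in V(Y)$, and take $m$ from Lemma \ref{lem:axis}.

Let $B=\Hom(Y,X)$. Let $\Off$ be the set of null maps, and let $\On$ be the set of maps $\phi$ with $e\circ\phi\simeq\id_Y$. These sets are disjoint, since $\id_Y$ is not null. Let $\mathbf0$ be the constant map $b$, and let $\mathbf1$ be the inclusion.

For a relation $R\subseteq\{0,1\}^r$, define $\epsilon_i:Y\to Y^R$ by letting $\epsilon_i(x)_\rho$ be $x$ if $\rho_i=1$, and $b$ otherwise. Put
\[
\widetilde R=\{(\phi_1,\dots,\phi_r):\text{some }t\in\Hom(Y^R,X)\text{ has }\phi_i\simeq t\circ\epsilon_i\text{ for all }i\}.
\]
Polymorphisms of $X$ preserve homotopy and can be applied to the witnesses $t$. So they preserve $\widetilde R$. We check the four conditions.

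For (S1), take $t$ to be a projection.

For (S2), let $\rho^I$ denote $\rho$ with its entries in $I$ set to $0$. Replace a witness $t$ by $t'(\bar y)=t\bigl((y_{\rho^I})_{\rho\in R}\bigr)$. Then $t'\circ\epsilon_i=t\circ\epsilon_i$ for $i\notin I$. For $i\in I$ the map $t'\circ\epsilon_i$ is constant, and so is homotopic to every member of $\Off$.

For (S3), let $I_i=\{\rho\in R:\rho_i=1\}$. Then $\phi_i\in\On$ if and only if $I_i$ is decisive for $e\circ t$. We have $I_1\subseteq I_2$ for $\IMP$, and $I_1\cap I_2\subseteq I_3$ for $\AND$. So (S3) follows from \eqref{eq:dec} and Proposition \ref{prop:filter}.

For (S4), fix to $b$ the argument of $t$ indexed by the zero tuple of $\AMO$. The maps $t\circ\epsilon_i$ are the axes of the resulting map $Y^m\to X$. One of them is null, by Lemma \ref{lem:axis}.

Finally, $\widetilde R$ contains every tuple of constant maps, and each of its coordinates takes the injective value $\mathbf1$ in some tuple. As $X$ has at least two vertices, $\widetilde R$ is proper.
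\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
If $x$ folds onto $y$ in $H$, then the vertices coloured $x$ can be recoloured $y$ one at a time. This gives (1).

For (2), let $X$ be the following reflexive graph. Its vertices are the pairs $(u,v)$ with $u\sim v$ in $H$, where $u$ must be black if $H$ is bipartite. We put $(u,v)\sim(u',v')$ if $u\sim v'$ and $u'\sim v$. Pairs that share their first or their second entry are adjacent. So $X$ has a spanning copy of the line graph of $H\times K_2$, or of $H$ in the bipartite case, and is therefore connected.

We show that the identity of $X$ is not null. Dismantle $H$ to a stiff graph $H_0$, and construct $X_0$ from $H_0$ in the same way. Then $X_0$ is a retract of $X$. By the hypothesis of (2), it has at least two vertices.

Suppose that $(u,v)\preceq(u',v')$ in $X_0$. For each neighbour $w$ of $u$ in $H_0$, we have $(u,w)\sim(u,v)$. Hence $(u,w)\sim(u',v')$, and so $w\sim u'$. Thus $u\preceq u'$, which forces $u=u'$. Similarly $v=v'$. So the identity of $X_0$ is adjacent to no other map, and is not null. A homotopy from $\id_X$ to a constant would retract to one for $X_0$, so $\id_X$ is not null either.

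Now combine Propositions \ref{prop:switch} and \ref{prop:red} with Lemma \ref{lem:gadget}. We get a $d_1$, depending only on $X$, and for each $d$ a polynomial time map from graphs $K$ to reflexive graphs $G$. If $K$ is $3$-colourable, then $\Hom(G,X)$ is not $d$-connected. Otherwise it is $d_1$-connected.

Consider the bipartite graph $G\times K_2$, with $V(G)\times\{0\}$ as its black side. Sending $f$ to the map $v\mapsto(f(v,0),f(v,1))$ is a bijection from its $H$-colourings to $\Hom(G,X)$. This bijection takes $d$-moves to $d$-moves, and its inverse takes $d_1$-moves to $2d_1$-moves. So for $d\ge d_0=2d_1$, the graph $G\times K_2$ is a YES-instance of $\MH d(H)$ exactly when $K$ is not $3$-colourable.
\end{proof}

\section{Mixing extensions}\label{sect:ext}

The problem $\ME d(H)$ is always in PSPACE: we go through all pairs of extensions, and test each pair for reachability by Savitch's theorem. The next three subsections prove the rest of Theorem \ref{thm:ext}.

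\subsection{Hardness}

Suppose that $H$ is not Hobby--McKenzie, and take $B$ and $\pi$ from Fact \ref{fact:div}. Put $m=2$, $\Off=\pi^{-1}(0)$, $\On=\pi^{-1}(1)$ and $\widetilde R=\pi^{-1}(R)$. With any choice of $\mathbf0$ and $\mathbf1$, this is a switch with proper relations. The three Boolean relations are closed under conjunctions, so their preimages are closed under the idempotent polymorphisms of $H$. Proposition \ref{prop:red} and Lemma \ref{lem:gadget} show that $\ME d(H)$ is coNP-hard for all large $d$.

If $H$ is not Taylor, then the preimage of every Boolean relation is closed in this way. It is PSPACE-complete to decide whether the set of satisfying assignments of a $3$-CNF formula is $1$-connected \cite{GKMP}. We need a version of this that is insensitive to the size of the moves.

\begin{lemma}\label{lem:slow}
For each fixed $d$, a $3$-CNF formula $\varphi$ can be transformed in polynomial time into a Boolean instance $\Phi$ of degree at most $3$, made of implications and $3$-clauses, with the following property. If $\Sol(\varphi)$ is $1$-connected, then so is $\Sol(\Phi)$. Otherwise $\Sol(\Phi)$ is not $d$-connected.
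\end{lemma}

\begin{proof}
Delete tautological clauses, and repeat literals so that each clause has exactly three. Number the occurrences of literals $1,\dots,r$, and let $\ell=2r+d$. Replace each variable $x$ by a chain $x_1\ge x_2\ge\dots\ge x_\ell$. Replace occurrence $i$ by $\neg x_i$ if it is $\neg x$, and by $x_{\ell+1-i}$ if it is $x$.

The \emph{level} of $x$ is the number of ones in its chain. Call $x$ \emph{low} if its level is less than $r$, and \emph{high} if its level is more than $\ell-r$. A negative occurrence of $x$ can be true only if $x$ is low, and a positive one only if $x$ is high. An assignment $a\in\Sol(\varphi)$ gives a solution $\hat a$ of $\Phi$ in which all levels are $0$ or $\ell$.

For $f\in\Sol(\Phi)$, let $Q(f)$ be the subcube of assignments that give $0$ to the low variables and $1$ to the high ones. Then $Q(f)\subseteq\Sol(\varphi)$ and $Q(\hat a)=\{a\}$. No $d$-move takes a variable between low and high, so the subcubes before and after a move intersect. Hence if $\Sol(\Phi)$ is $d$-connected, then $\Sol(\varphi)$ is $1$-connected.

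Conversely, any solution can be taken to some $\hat a$ by $1$-moves: raise the high variables to level $\ell$, and lower all others to level $0$. If $a,a'\in\Sol(\varphi)$ differ only at $x$, then every clause is satisfied by a variable other than $x$. So we can pass from $\hat a$ to $\hat a'$ by changing the level of $x$ one step at a time.
\end{proof}

Replace each relation of $\Phi$ by its preimage under $\pi$, which is proper. The new solution set is the coordinatewise preimage of $\Sol(\Phi)$, so it has the same connectivity properties. Lemma \ref{lem:gadget} now shows that $\ME d(H)$ is PSPACE-hard for all large $d$.

In both reductions, the instances over $B$ built for $d=1$ become instances of $\ME1(H)$ once their relations are added to $H$. Together with the upper bounds, this proves Corollary \ref{cor:single}.

\subsection{The algorithm}

For the rest of the proof, let $H$ be Taylor and fix $d\ge1$. Let $S=\Hom(G,H;p)$, where $G$ has universe $V=\{1,\dots,n\}$. We may assume that $n\ge d$ and, by Fact \ref{fact:csp}, that $S\ne\emptyset$. The set $S$ is a subalgebra of $\mathbf A^V$. For $U\subseteq S$, write $U_v$ for its projection to coordinate $v$.

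List the $d$-element subsets of $V$ as $D_1,\dots,D_M$. Let $\eta_j$ be the congruence of $S$ that relates maps agreeing outside $D_j$, and put
\[
T=\eta_1\circ\dots\circ\eta_M\circ\eta_M\circ\dots\circ\eta_1.
\]
The relation $T$ is reflexive, symmetric, and preserved by polynomials. Its transitive closure $\theta$ is a congruence, and the classes of $\theta$ are the components of $S$ under $d$-moves.

The statement $(f,g)\in T^L$ is an extension problem: take $2ML+1$ copies of $(G,p)$, identify consecutive copies outside the appropriate $D_j$, and precolour the first and last copies with $f$ and $g$. By Fact \ref{fact:csp}, it can be decided in time polynomial in $L$ and the size of $G$.

\begin{lemma}\label{lem:diam}
If $H$ is Hobby--McKenzie and $S$ is $d$-connected, then $T^L=S^2$ for $L=2n|A|\cdot|A|!$.
\end{lemma}

\begin{proof}
Put $N=|A|!$. Let $U=e(S)$ be the image of a polynomial retraction, with $|U|>1$. With $T$ as adjacency, $U$ is a connected reflexive graph. The operations $e\circ t|_U$, for polynomials $t$, form a clone on it that satisfies the hypothesis of Corollary \ref{cor:null}. So there is a walk $\id=q_0,q_1,\dots$ in this clone that ends at a constant.

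Let $q_j$ be the first term that is not a permutation. Then $q=q_{j-1}^{-1}\circ q_j$ is in the clone, is not a permutation, and is adjacent to $\id$. In particular $(x,q(x))\in T$ for all $x\in U$.

Since $q$ acts coordinatewise, $q^N\circ e$ is a polynomial retraction. Let $U'$ be its image. Some coordinate of $q$ is not injective on $U_v$, so $\sum_v|U'_v|<\sum_v|U_v|$. Moreover, every element of $U$ is $T^N$-related to an element of $U'$.

Starting from $U=S$, we reach a single element after at most $n|A|$ such rounds. Every element of $S$ is within $n|A|N$ steps of that element.
\end{proof}

It remains to find a small set of pairs that is enough to test. We borrow the forks used by Bulatov and Dalmau \cite{BD} for Maltsev constraints, although $S$ need not have a Maltsev operation. A \emph{fork} is a triple $(i,a,a')$, with $a\ne a'$, for which some $w,w'\in S$ agree on the coordinates before $i$ and have $w_i=a$ and $w'_i=a'$. Such a pair is a \emph{witness}. Choose one witness for each fork, arbitrarily.

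\begin{lemma}\label{lem:fork}
If $H$ is Hobby--McKenzie and all the chosen witnesses lie in $\theta$, then $S$ is $d$-connected.
\end{lemma}

\begin{proof}
Suppose not. Extend $\theta$ to a maximal proper congruence $\alpha$, and take $e$ and $U$ from Fact \ref{fact:tct}. Among pairs $f,f'\in U$ that are not $\alpha$-related, choose one whose first differing coordinate $i$ is as large as possible.

Let $(w,w')$ be the chosen witness of the fork $(i,f_i,f'_i)$, and put $u=e(w)$ and $u'=e(w')$. These elements of $U$ are $\alpha$-related, and they agree before $i$. Since $e$ fixes $f$ and $f'$, we have $u_i=f_i$ and $u'_i=f'_i$. In particular $u\ne u'$, which rules out case (a) of Fact \ref{fact:tct}.

In case (b), let $f''=\mu(f,u,u')\in U$. It is $\alpha$-related to $\mu(f,u,u)=f$, and so not to $f'$. Before coordinate $i$ it agrees with $\mu(f,u,u)=f$, and hence with $f'$. At coordinate $i$ it agrees with $\mu(f,f,f')=f'$. The pair $f'',f'$ contradicts the choice of $i$.
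\end{proof}

There are at most $n|A|^2$ forks. Using Fact \ref{fact:csp} on two copies of $(G,p)$, identified on an initial segment of $V$, we find all of them together with witnesses. We then answer YES if and only if each witness lies in $T^L$, with $L$ as in Lemma \ref{lem:diam}. By the two lemmas this is correct, which proves Theorem \ref{thm:ext}(1).

\subsection{Certificates of disconnection}

We now assume only that $H$ is Taylor. Call a family $(q_v)_{v\in V}$ of operations on $A$, all of the same arity, \emph{compatible} if it satisfies two conditions:
\begin{itemize}
\item $(q_{v_1},\dots,q_{v_r})$ preserves $R^H$ whenever $(v_1,\dots,v_r)$ belongs to a relation $R^G$ of $G$;
\item $q_v$ preserves $\{p(v)\}$ whenever $v$ is precoloured.
\end{itemize}
Compatibility can be checked in polynomial time. A compatible family acts on $S$, and the coordinates of any polynomial form a compatible family.

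A \emph{certificate} consists of a compatible family $e=(e_v)$ of retractions of $A$ and distinct $g,h\in S$ fixed by $e$, such that one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $e(f)=g$ for every $f\in S$ that differs from $g$ in at most $d$ coordinates;
\item $(g,h)\notin T$, and the certificate includes a compatible ternary family $(\mu_v)$ with each $\mu_v$ Maltsev on $e_v(S_v)$.
\end{enumerate}
As $d$ is fixed, Fact \ref{fact:csp} lets us verify a certificate in polynomial time.

Suppose that $S$ is not $d$-connected. Apply Fact \ref{fact:tct} to a maximal proper congruence $\alpha\supseteq\theta$. In cases (a) and (c), choose $g\in U$ alone in its $\alpha$-class within $U$, and choose any other $h\in U$. Then (i) holds, because $e$ preserves $\alpha$. In case (b), any $g,h\in U$ in different $\alpha$-classes satisfy (ii).

Conversely, suppose that we have a certificate, and that $g$ and $h$ are joined by $d$-moves. Applying $e$, we may assume that the whole sequence lies in $U=e(S)$. Its first term different from $g$ contradicts (i). Under (ii), $e\circ\mu$ is a Maltsev operation on $U$ that preserves every $\eta_j$. The restrictions of the $\eta_j$ to $U$ therefore permute, and their join is contained in $\eta_1\circ\dots\circ\eta_M\subseteq T$. So $(g,h)\in T$, again a contradiction.

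Thus $\ME d(H)$ is in coNP, and the proof of Theorem \ref{thm:ext} is complete. \qed

\subsection{Examples and remaining questions}

The three cases of Theorem \ref{thm:ext} are represented on two elements by $2$-SAT or linear equations, by Horn $3$-SAT, and by $3$-SAT. They all occur among graphs too. The NU graphs fall under (1), and the loopless non-bipartite graphs fall under (3) by \cite{BulH}. Here is a graph that falls under (2).

\begin{example}
Let $C$ be the reflexive $4$-cycle. Let $H$ have as vertices the non-empty subsets of $V(C)$, with $P\sim Q$ if $P\subseteq N(Q)$ and $Q\subseteq N(P)$. The graph $H$ is reflexive, and it is connected because $P\sim N(P)$. Union is a commutative idempotent polymorphism, so $H$ is Taylor.

The only common neighbour of $\{x-1\}$, $\{x\}$ and $\{x+1\}$ is $\{x\}$. So the map $x\mapsto\{x\}$ from $C$ to $H$ is adjacent to no other map, and the identity of $H$ is not null. Thus $H$ is not dismantlable, and by Corollary \ref{cor:null} it is not Hobby--McKenzie. Both $\MH d(H)$ and $\ME d(H)$ are coNP-complete for all large $d$.
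\end{example}

Two questions remain. The first is whether one can take $d_0=1$ in Theorem \ref{thm:hom}. Our reduction replaces a map that is not null by a constant in a single step, which adjacent homomorphisms cannot do, so a different construction would be needed. The second is to determine, for large $d$, which of the hard problems in Theorem \ref{thm:hom} are PSPACE-complete.

\end{document}
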